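\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SU}{\mathcal{SU}_C(2)}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MGIT}{\M_{0,2g}^{\operatorname{GIT}}}
\newcommand{\PD}{\P_D^{3g-2}}
\newcommand{\PN}{\P_N^{2g-2}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\GG}{\mathbf{G}}
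\newcommand{\ee}{\mathbf{e}}
\newcommand{\git}{/\!\!/}
\newcommand{\tto}{\dashrightarrow}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ch}{ch}

\title[The hyperelliptic theta map on every fiber]{The hyperelliptic theta map is an osculating projection on every fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a hyperelliptic curve of genus $g\geq 3$. The moduli space $\mathcal{SU}_C(2)$ has a rational fibration over $\mathbb{P}^g$. Bolognesi and Fern\'andez Vargas showed that on the general fiber the theta map is, up to a birational map, an osculating projection of the GIT quotient of $2g$ points on the line. We prove that the theta map is exactly the osculating projection, in every genus and on every fiber. The fibers form a flat family of normal Fano varieties, and each is the preimage of a linear space of dimension $2^{g-1}-1$. We deduce that the whole ramification locus is birational to an equidimensional fibration over $\mathbb{P}^g$, whose general fibers are Kummer varieties embedded as linear sections.
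\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 3$, and let $\SU$ be its moduli space of semistable rank 2 bundles with trivial determinant. The ample generator $\L$ of the Picard group defines the theta map
\[
\theta:\SU\longrightarrow |2\Theta|\cong\P^{2^g-1}.
\]
This map is an embedding unless $C$ is hyperelliptic \cite{BV,vGI}. From now on $C$ is hyperelliptic, with double cover $\pi:C\to\P^1$ and involution $i$. Then $\theta$ has degree 2, and its fibers are the orbits of $E\mapsto i^*E$ \cite{DR,Be}. Its \emph{ramification locus} $R$ is the fixed locus of $i^*$.

Fix a divisor $D$ of degree $g$. For a general stable bundle $E$, the space $H^0(E(D))$ has a basis of two sections with $s_1\wedge s_2\neq0$. On the open set of such bundles, the zero divisor of $s_1\wedge s_2$ defines a map
\[
p_D:\SU\tto|2D|\cong\P^g .
\]
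Its general fiber is birational to $\MGIT=(\P^1)^{2g}\git\PGL(2)$ \cite{AB,BB}. Bolognesi and Fern\'andez Vargas \cite{BF} proved that, for general $D$ and general $N\in|2D|$, the restriction of $\theta$ to $p_D^{-1}(N)$ is Kumar's osculating projection of $\MGIT$ \cite{Ku} followed by a birational map. This last map is a linear projection. They showed that it is trivial for $g=3$, and left it undetermined for $g\geq4$. They also deduced that a component of $R$ is birational to a fibration in Kummer varieties.

The purpose of this paper is to remove from their theorem both the birational map and the two genericity assumptions. We first need a version of $\MGIT$ that makes sense when $N$ has multiple points. A morphism $u:N\to\P^1$ gives a submodule
\[
T_u=u^*\O(-1)\otimes\O(N)\subset\O_N(N)^{\oplus2}.
\]
Its preimage in $\O_C(N)^{\oplus 2}$ has the form $E_u(D)$, with $\det E_u$ trivial. Let $Q_N$ be the closure of $\Hom(N,\P^1)$ in the Grassmannian of $2g$-dimensional subspaces of $H^0(\O_N(N))^{\oplus2}$, with its Pl\"ucker line bundle $\O(1)$. We set
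\[
\M_N:=Q_N\git\SL(2),\qquad e_N:\M_N\tto\SU,\quad u\mapsto E_u .
\]
If $N$ is reduced, then $Q_N=(\P^1)^{2g}$ and $\M_N=\MGIT$. Let $X_N$ be the closure of $p_D^{-1}(N)$ in $\SU$.

\begin{proposition}\label{prop:fibration}
For every $D$, the closure of the graph of $p_D$ is flat over $|2D|$, with fibers $X_N$. Moreover, for every $N\in|2D|$:
\begin{enumerate}
\item $X_N$ is a normal variety of dimension $2g-3$ with canonical singularities and canonical bundle $\L^{-2}$, and $e_N:\M_N\tto X_N$ is birational;
\item $\theta(X_N)$ spans a linear space $\Pi_N\subset|2\Theta|$ of dimension $2^{g-1}-1$, and $X_N=\theta^{-1}(\Pi_N)$ as schemes.
\end{enumerate}
\end{proposition}

The morphism $\pi|_N$ defines a smooth point $P_N\in\M_N$. Let
\[
\Lambda_N\subset H^0(Q_N,\O(1))^{\SL(2)}
\]
be the space of sections with multiplicity at least $g-2$ at $P_N$. The associated map $\kappa_N:\M_N\tto|\Lambda_N|^*$ is the \emph{$(g-3)$-osculating projection} centered at $P_N$. For general $N$ it is the map $\kappa$ of \cite{Ku,BF}. Our main result is the following.

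\begin{thmx}\label{thm:A}
Let $C$ be any hyperelliptic curve of genus $g\geq3$, $D$ any divisor of degree $g$, and $N$ any divisor in $|2D|$. There is a linear isomorphism $|\Lambda_N|^*\cong\Pi_N$ under which
\[
\theta\circ e_N=\kappa_N .
\]
This map has degree 2, and $\theta|_{X_N}$ is given by the complete linear system of $\L|_{X_N}$.
\end{thmx}

When $\pi_*N$ is reduced, it is the branch divisor of a smooth double cover $C_N\to\P^1$ of genus $g-1$. Theorem \ref{thm:A} then compares the theta maps of $C$ and $C_N$, and makes the Kummer fibration of \cite{BF} biregular on the fibers. In the next statement all loci have their reduced structure.

\begin{thmx}\label{thm:B}
For every $D$, the variety $\widetilde R=\{(E,N)\mid E\in R\cap X_N\}$ is irreducible and maps birationally onto the whole ramification locus $R$. All the fibers of $\widetilde R\to|2D|$ have pure dimension $g-1$. If $\pi_*N$ is reduced, then:
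\begin{enumerate}
\item $X_N$ is isomorphic to the moduli space of semistable parabolic bundles of rank 2 and degree 0 on $(\P^1,\pi_*N)$ with weights $\frac12$;
\item there is a linear isomorphism $\Pi_N\cong|2\Theta_{C_N}|$ under which $\theta(X_N)$ is the image of the invariant bundles on $C_N$, and $\theta$ maps $R\cap X_N$ isomorphically onto $\Kum(C_N)$.
\end{enumerate}
\end{thmx}

Finally, let $\PD=\P\Ext^1(\O(D),\O(-D))$, and let $\varphi_D:\PD\tto|2\Theta|$ be the classifying map followed by $\theta$. The curve $C$ is embedded in $\PD$, and a reduced divisor $N=p_1+\dots+p_{2g}\in|2D|$ spans a subspace $\PN$. The forms of degree $g$ with multiplicity $g-1$ at the $p_j$ define a map $h_N:\PN\tto\MGIT$. A general secant line $\overline{p\,i(p)}$ meets $\PN$ in a point, which describes a rational curve $\Gamma$. The next result was proved in \cite{BF} for $g=3$ and general $N$.

\begin{thmx}\label{thm:C}
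For every $g\geq3$ and every reduced $N\in|2D|$, the restriction of $\varphi_D$ to $\PN$ is exactly $\kappa_N\circ h_N$. The restricted linear system consists of all forms of degree $g$ with multiplicity $g-1$ at the $p_j$ and $g-2$ along $\Gamma$. Its base locus is, as a set, the union of the joins of $d$ copies of $\Gamma$ with $g-1-2d$ of the points $p_j$, for $0\le 2d\le g-1$.
\end{thmx}

The proof of Theorem \ref{thm:A} starts from the spinor description of $\theta$, due to Desale--Ramanan \cite{DR} and van Geemen \cite{vG}, which provides the spaces $\Pi_N$. A simultaneous crepant resolution shows that the spaces $H^0(X_N,\L)$ form a vector bundle as $D$ and $N$ vary, and the Verlinde formula gives its rank. Restriction of linear forms from $\Pi_N$ to $X_N$ is then a map between bundles of equal rank. It can only degenerate along a divisor, and we exclude each possible divisor.

The relation between invariant bundles on a hyperelliptic curve and parabolic bundles at its own branch points is well known \cite{Ku,AG,BHK,AFKM}. Spinors have also been used for linear systems with $n+3$ base points in $\P^n$ \cite{SV} and for hyperelliptic Kummer varieties \cite{LT}.

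\begin{notation}
Projective spaces parametrize lines. We write $C$ as $y^2=f(x)=\prod_{j=1}^{2g+2}(x-\lambda_j)$, with Weierstrass points $w_j$, and put $h=\pi^*\O(1)$. A bar denotes pull-back by $i$. The letter $s\in H^0(\O(2D))$ stands for an equation of $N$, so that $\Nm(s)=s\bar s$ is a binary form of degree $2g$ with divisor $\pi_*N$. A torsion sheaf is \emph{cyclic} if it is locally generated by one element.
\end{notation}

\section{Moduli of vector bundles and spinors}

In this Section we collect known facts, in the form in which we will use them.

\subsection{The moduli space}
We have $\SU=U\git\GG$, where $\GG$ is a projective linear group and $U$ is a smooth irreducible subvariety of a Quot scheme, parametrizing semistable bundles. The stabilizer of a point is $\Aut(E)/\CC^*$, and $U\to\SU$ is a principal bundle over the stable locus. The Picard group of $\SU$ is $\mathbb{Z}\L$ \cite{DN}.

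For any family of rank 2 bundles with trivial determinant, semistable or not, we also write $\L$ for the line bundle $\det R\Gamma(C,E\otimes L)^{-1}$ on the base. It does not depend on the line bundle $L$. For $L\in\Pic^{g-1}(C)$ it has a determinantal section $\vartheta_L$, which vanishes where $h^0(E\otimes L)\neq0$. The sections $\vartheta_L$ span $H^0(\SU,\L)$, which has dimension $2^g$ and no base points \cite{Be}.

\subsection{Spinors}
Let $W=\bigoplus_j\O_{\P^1}(g)|_{\lambda_j}=\CC^{2g+2}$, with basis $\varepsilon_j$ and quadratic form $q(v)=\sum_j v_j^2/f'(\lambda_j)$. By the residue theorem,
\begin{equation}\label{eq:residue}
q(v)=0\quad\text{if the $v_j^2$ are the values at the $\lambda_j$ of a polynomial of degree $\le 2g$.}
\end{equation}
Thus the polynomials of degree $\le g$ give a Lagrangian (that is, maximal isotropic) subspace $V_0\subset W$.

Let $S=S^+\oplus S^-$ be the spin module of $W$. A Lagrangian $V$ is the annihilator of a pure spinor $\sigma_V$, unique up to scalar. We choose signs so that $\sigma_{V_0}\in S^+$. The Lagrangians in the family of $V_0$ form the spinor variety $\Sp\subset\P(S^+)=\P^{2^g-1}$, on which $\O(2)=\det V^*$. We use the following standard properties \cite{Ch}.
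\begin{enumerate}
\item[(S1)] If $a\in W\setminus V$, then $a\cdot\sigma_V$ is the pure spinor of the other Lagrangian contained in $V+\CC a$.
\item[(S2)] If $a_1,\dots,a_{g+1}$ span a complement of $V$, the ordered products $a_I\cdot\sigma_V$, for $I\subset\{1,\dots,g+1\}$, form a basis of $S$.
\item[(S3)] If $v\neq0$ is isotropic, then $S_v=\{\sigma\mid v\cdot\sigma=0\}$ is the irreducible module over the Clifford algebra of $v^\perp/v$. So $S_v^+$ has dimension $2^{g-1}$. The scheme $\Sp\cap\P(S_v^+)$ is the variety $\{V\in\Sp\mid v\in V\}$, which is smooth of codimension $g$ in $\Sp$.
\end{enumerate}
The last equality holds for schemes because $a\mapsto a\cdot\sigma_V$ makes $W/V$ a subbundle of $S^-\otimes\O_{\Sp}(1)$.

\subsection{The Desale--Ramanan map}
Let $E$ be semistable with trivial determinant, and put $G=\pi_*(E(D))$. This bundle has rank 4 and degree $-2$. Exchanging the factors lifts $i$ to $E(D)\otimes i^*(E(D))$. Let $\VV$ be the anti-invariant part of the direct image of this bundle.

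The value at $w_j$ of a section of $\VV$ is an alternating tensor, hence an element of $\O(2D)|_{w_j}$. The equivariant isomorphism $\O(D)\otimes i^*\O(D)\cong h^g$ identifies $\bigoplus_j\O(2D)|_{w_j}$ with $W$. So both $\VV$ and $\pi_*\O(2D)$ have evaluation maps to $W$, and the first does not depend on $D$. Let $V_E\subset W$ be the image of $H^0(\VV)$.

\begin{lemma}\label{lem:sequence}
The map $H^0(\VV)\to W$ is injective, $H^1(\VV)=0$, and $V_E$ is Lagrangian. The difference of the two evaluations fits in an exact sequence
\begin{equation}\label{eq:sequence}
0\to\textstyle\bigwedge^2G\to\pi_*\O(2D)\oplus\VV\to W\to0,
\end{equation}
whose first map is $a\wedge a'\mapsto(a\wedge a',\,a\otimes\bar a'-a'\otimes\bar a)$. The same holds in families.
\end{lemma}

\begin{proof}
Over a small open set of $\P^1$, choose a basis $\ee_1,\ee_2$ of $E(D)$. Put $\delta=\ee_1\wedge\ee_2$ and $\alpha=\ee_1\otimes\bar\ee_2-\ee_2\otimes\bar\ee_1$. Then $G$ has basis $\ee_k,y\ee_k$, and a basis of $\VV$ consists of $\alpha$ and $y$ times the three symmetric tensors. The image of $\bigwedge^2G$ is generated by these last three elements and by $(\delta,\alpha)$, $(f\delta,-f\alpha)$ and $(y\delta,0)$. This proves \eqref{eq:sequence}. As $\chi(\bigwedge^2G)=0$, we get $\chi(\VV)=g+1$.

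The bundle $E\otimes i^*E\otimes h^g$ is semistable of slope $2g$. So it has no $H^1$, and no nonzero section vanishing at the $2g+2$ points $w_j$. Finally, the determinant of a section of $\VV$ is an invariant section of $h^{2g}$, and $V_E$ is isotropic by \eqref{eq:residue}.
\end{proof}

We note two special cases. First, if $E(D)=L_1\oplus L_2$, then $V_E$ is the image of $H^0(L_1\otimes i^*L_2)$. In particular $V_{\O\oplus\O}=V_0$.

Second, let $\eta_I$ be the point of order 2 attached to an even set $I$ of Weierstrass points. The trivializations of $\eta_I^2$ and of $\eta_I\otimes i^*\eta_I$ can be scaled so as to be opposite at the $w_j$ with $j\in I$, and equal at the others. Hence $V_{\eta_I\oplus\eta_I}$ is obtained from $V_0$ by changing the signs of the coordinates in $I$. By (S1),
\begin{equation}\label{eq:torsion}
\text{the pure spinor of $V_{\eta_I\oplus\eta_I}$ is $\varepsilon_I\cdot\sigma_{V_0}$.}
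\end{equation}

\begin{proposition}[\cite{DR,vG}]\label{prop:DR}
There is a linear isomorphism $|2\Theta|\cong\P(S^+)$ under which $\theta(E)=[\sigma_{V_E}]$.
\end{proposition}

\begin{proof}
We include a short argument. By Lemma \ref{lem:sequence}, $E\mapsto V_E$ is a morphism $\SU\to\Sp$. Its image spans $\P(S^+)$ by \eqref{eq:torsion} and (S2), since $\varepsilon_1,\dots,\varepsilon_{g+1}$ span a complement of $V_0$. As $h^0(\L)=2^g$, it remains to see that $\O(1)$ pulls back to $\L$.

It suffices to compare degrees on a nonconstant family $L\oplus L^{-1}$ over a complete curve. There $\det G$ is a pull-back from $\P^1$, so $\ch_2(\bigwedge^2G)=2\ch_2(G)$. By \eqref{eq:sequence} and Grothendieck--Riemann--Roch,
\[
\deg V_E=\deg\det R\Gamma(\textstyle\bigwedge^2G)=2\deg\det R\Gamma(G)=-2\deg\L.\qedhere
\]
\end{proof}

\section{A family of linear subspaces of $|2\Theta|$}

Let $N\in|2D|$, and let $v=v_N\in W$ be the vector of values of $s$ at the Weierstrass points. It is nonzero because $\deg N<2g+2$, and it is isotropic by \eqref{eq:residue} applied to $\Nm(s)$. We \emph{define}
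\[
\Pi_N:=\P(S_v^+)\cong\P^{2^{g-1}-1}.
\]
Thus $\theta(E)\in\Pi_N$ if and only if $v\in V_E$. We will see in Section \ref{sec:restriction} that $\Pi_N$ is always the span of $\theta(X_N)$. The proof rests on two cases that can be computed directly.

\begin{lemma}\label{lem:span}
The set $\theta(\SU)\cap\Pi_N$ spans $\Pi_N$ in the following cases:
\begin{enumerate}
\item $\pi_*N$ is reduced and $N$ contains no Weierstrass point;
\item $N=2D$, where $D$ is a sum of $g$ distinct Weierstrass points.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) All the coordinates of $v$ are nonzero. For a rational function $\psi$ regular at the $w_j$, write $\psi v=(\psi(w_j)v_j)_j\in W$. For a subdivisor $M\le N$, put
\[
N_M=M+i(N-M),\qquad V_M=\{\psi v\mid\psi\in H^0(\O(N_M))\}.
\]
This space has dimension $g+1$ and contains $v$. It is isotropic by \eqref{eq:residue} applied to $\psi\bar\psi\Nm(s)$. Let $\sigma_M$ be its pure spinor.

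For $p\in N$, choose a function $\psi_p$ on $\P^1$ whose only pole is a simple pole at $\pi(p)$, and put $a_p=\psi_pv$. Suppose that $p\notin M$. The space $H^0(\O(N_M+p))$ has dimension $g+2$ and injects into $W$. It contains $\psi_p$ and the two distinct hyperplanes $H^0(\O(N_M))$ and $H^0(\O(N_{M+p}))$. Hence $a_p\in V_M+V_{M+p}\subset v^\perp$. By (S1), the spinors $\sigma_M$ and $\sigma_{M+p}$ have opposite parities, and
\[
a_p\cdot\sigma_M\in\CC\,\sigma_{M+p}.
\]
A nonzero combination of $1$ and the $\psi_p$ has at most $2g$ zeros on $\P^1$. So $v$ and the $a_p$ form a basis of $v^\perp$. By (S3), $S_v$ is spanned by the ordered products of distinct $a_p$ applied to the spinor of the zero subdivisor. Hence it is spanned by the $\sigma_M$.

If $\deg M=g-2k$ with $k\in\mathbb{Z}$, then $V_M=V_E$ for the semistable bundle given by $E(D)=h^k(M)\oplus h^{-k}(N-M)$. These $\sigma_M$ are exactly the ones in $S^+$, so they span $S_v^+$.

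(2) Say $D=w_1+\dots+w_g$. Then $v\in V_0$ is the vector of values of $\prod_{j\le g}(x-\lambda_j)$, and it is fixed by sign changes of the first $g$ coordinates. So $\theta(\eta_I\oplus\eta_I)\in\Pi_N$ for the $2^{g-1}$ even subsets $I\subset\{1,\dots,g\}$. These points are independent by \eqref{eq:torsion} and (S2).
\end{proof}

\section{The fibers of $\SU\tto\P^g$}

In this Section we describe $X_N$ for arbitrary $D$ and $N$. The bundles $E_u$ are modifications of the trivial bundle. To reach all of $X_N$, we modify the pull-back of any degree 0 bundle on $\P^1$.

\subsection{Hecke modifications}

\begin{lemma}\label{lem:degree}
Let $E$ have rank 2 and trivial determinant, and let $F\subset\pi_*(E(D))$ be a subsheaf of rank 2 and degree 0.
\begin{enumerate}
\item If $E$ is semistable, then $\pi^*F\to E(D)$ is injective.
\item If $\pi^*F\to E(D)$ is injective, every line subbundle of $E(D)$ of degree $\geq g$ is the saturation of $\pi^*F_1$ for some line subbundle $F_1\subset F$.
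\end{enumerate}
\end{lemma}

\begin{proof}
If $L$ is a line bundle of degree $\le g$, then $\deg\pi_*L<0$, so no map $F\to\pi_*L$ is injective. For (1), apply this to the image of $\pi^*F$, in case it has rank 1. For (2), apply it to the quotient of $E(D)$ by the subbundle, and take $F_1=\ker(F\to\pi_*L)$.
\end{proof}

Let $B$ be the variety of tuples $b=(\O(D),p_1,\dots,p_{2g})$ with $N=\sum p_j\in|2D|$. It is a finite \'etale cover of $C^{2g}$. For $b\in B$, let $\HH_b$ be the stack of $\SL(2)$-bundles $F$ on $\P^1$ together with a chain of vector bundles
\[
\pi^*F=E_0\subset E_1\subset\dots\subset E_{2g}=:E(D),
\]
where $\ell_j=E_j/E_{j-1}$ has length 1 and is supported at $p_j$. Then $\det E$ is trivial. We write $T=E(D)/\pi^*F$.

Each step is the choice of a line $\ell_j\subset E_{j-1}(p_j)|_{p_j}$. So $\HH_b$ is a tower of $\P^1$-bundles over the stack of $\SL(2)$-bundles on $\P^1$. It is smooth and irreducible of dimension $2g-3$, and the locus where $F\cong\O(a)\oplus\O(-a)$, $a\geq 1$, is irreducible of codimension $2a-1$.

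Let $\DD=\det R\Gamma(\P^1,F(-1))^{-1}$. The stack of $\SL(2)$-bundles has canonical bundle $\DD^{-4}$, and the $j$-th step has relative canonical bundle $\ell_j^2$. Since $\pi_*\pi^*F=F\oplus F(-g-1)$, we obtain
\begin{equation}\label{eq:canonical}
\L\cong\DD^2\otimes\bigotimes_j\ell_j^{-1},\qquad K_{\HH_b}\cong\L^{-2}.
\end{equation}

If $T$ is cyclic, it determines the chain. For fixed $F$, such chains correspond to the sections $u$ of $\P(\pi^*F)$ over $N$, and they form a dense open set. The saturation of $\pi^*F_1$ in $E(D)$ is then $\pi^*F_1(M)$, where $M\le N$ is the largest subdivisor on which $u$ and $\pi^*F_1$ agree. For arbitrary $T$ the saturation still has the form $\pi^*F_1(M)$ with $M\le N$.

\begin{lemma}\label{lem:general}
For every $N$ and general $u\in\Hom(N,\P^1)$, the bundle $E_u$ is stable and $h^0(E_u(D))=2$. If $N$ is reduced, the locus in $\HH_b$ where $E$ is not stable has codimension at least 2.
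\end{lemma}

\begin{proof}
Fix $F=\O^{\oplus2}$ or $F=\O(1)\oplus\O(-1)$, and consider chains with $T$ cyclic. If $E$ is not stable, then by Lemma \ref{lem:degree} the section $u$ agrees with a subbundle $F_1$ of some degree $d$ on a subdivisor of degree at least $g-2d$. The subbundles of degree $d$ depend on at most $1-2d$ parameters, with the exception of $\O(1)\subset\O(1)\oplus\O(-1)$. So these sections $u$ have codimension at least $g-1\geq2$ for the first $F$, and at least $g-2\geq1$ for the second. This proves both assertions about stability.

Write $u$ as a pair of elements of $H^0(\O_N)$, that is, as a map $\O_{\P^1}^{\oplus2}\to\pi_*\O_N$. Recall that $H^0(K_C)=H^0(\O_{\P^1}(g-1))$. By Serre duality, $h^1(E_u(D))=0$ if and only if this map is bijective on global sections after twisting by $\O(g-1)$. The condition is open on the space of pairs, so it is enough to find one pair satisfying it.

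The sheaf $\pi_*\O_N$ has length $2g$ and is locally generated by two elements. Hence it is isomorphic to $\O/(c)\oplus\O/(c\,c_1c_2)$, for binary forms with $\deg c_1=\deg c_2=g-\deg c$. Choose a form $c_3$ of the same degree as $c_1$ and prime to $c_1c_2$. The matrix $c\left(\begin{smallmatrix}c_1&c_3\\0&c_2\end{smallmatrix}\right)$ gives a resolution
\[
0\to\O(-g)^{\oplus2}\to\O^{\oplus2}\to\pi_*\O_N\to0,
\]
and this provides the required pair.
\end{proof}

Let $Z\to U\times B$ parametrize a subsheaf $F\subset G$ of rank 2 and degree 0, together with a chain $E(D)=E_{2g}\supset\dots\supset E_0$ with quotients as above, such that $\pi^*F\to E(D)/E_0$ vanishes. It is closed in the fiber product of a relative Quot scheme and a tower of $\P^1$-bundles, so it is \emph{projective} over $U\times B$. By Lemma \ref{lem:degree}(1), the map $\pi^*F\to E_0$ is fiberwise injective between bundles of degree 0, hence an isomorphism. Therefore the open substack of $\HH_b$ where $E$ is semistable is a $\mu_2$-gerbe over $[Z_b/\GG]$, and the same holds over $B$. In particular $Z\to B$ is smooth. Its fibers are irreducible of dimension $\dim U-g$, and they are nonempty by Lemma \ref{lem:general}.

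\subsection{The fibers as linear sections}
Let $U_N\subset U$ be the scheme-theoretic preimage of $\Pi_N$.

\begin{proposition}\label{prop:normal}
The scheme $U_N$ is normal and irreducible, of codimension $g$ in $U$. The map $Z_b\to U$ is birational onto $U_N$, and it is an isomorphism onto $U_N$ if $\pi_*N$ is reduced.
\end{proposition}

\begin{proof}
By (S3), $U_N$ is defined by the condition $v\in V_E$, and locally by $g$ equations. By Lemma \ref{lem:sequence}, this condition means that there is a section $\omega$ of $\bigwedge^2G$ with image $s$ in $H^0(\O(2D))$, and then $\omega$ is unique. This holds over any base on which $\det E$ is trivialized. Since $\det G$ has degree $-2$, we have $\omega\wedge\omega=0$.

A point of $Z_b$ gives such a section, namely a generator of $H^0(\det F)$. Conversely, at a point of $U_N$, the decomposable section $\omega$ lies in $\det F'$ for a unique rank 2 subbundle $F'\subset G$. A point of $Z_b$ above it consists of two choices. The first is a subsheaf $F\subset F'$ such that $\det F\to\det F'$ has the same zero divisor as $\omega$; then $\pi^*F\to E(D)$ has determinant $s$. The second is a composition series of $T$ with the prescribed supports. Both choices are always possible. The first is unique if $\omega$ has no zeros, and the second is unique if $T$ is cyclic. In all other cases there are infinitely many.

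So $Z_b\to U_N$ is surjective, and its fibers have positive dimension outside the open subscheme $U_N^\circ$ where $\omega$ has no zeros and $T$ is cyclic. Over $U_N^\circ$ the construction works in families: $\omega$ satisfies the Pl\"ucker equation and defines a subbundle $F$, and $T$ is a line bundle on $N\times U_N^\circ$, with its natural filtration. We get a section $U_N^\circ\to Z_b$. It is a closed immersion onto the preimage of $U_N^\circ$, which is reduced, so it is an isomorphism.

The set $U_N^\circ$ contains the general $E_u$, because $h^0(G)=2$ forces $\O^{\oplus2}$ to be saturated in $G$. Thus $U_N$ is irreducible of codimension $g$, hence a local complete intersection, and it is smooth along $U_N^\circ$. The complement of $U_N^\circ$ is the image of a proper closed subset of $Z_b$ under a map with positive-dimensional fibers. So it has codimension at least 2, and $U_N$ is normal by Serre's criterion.

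Finally, a zero of $\omega$ at $x_0$ forces $\pi^*x_0\le N$. If $\pi_*N$ is reduced this cannot happen, and $T$ is always cyclic. So $U_N=U_N^\circ$ in that case.
\end{proof}

\begin{corollary}\label{cor:fibers}
The variety $X_N$ is normal of dimension $2g-3$ and equals $\theta^{-1}(\Pi_N)$ as a scheme. The map $e_N:\M_N\tto X_N$ is birational. The closure of the graph of $p_D$ is flat over $|2D|$, with fibers $X_N$.
\end{corollary}

\begin{proof}
Good quotients commute with base change in characteristic 0. So $\theta^{-1}(\Pi_N)=U_N\git\GG$ is normal and irreducible, and it contains $p_D^{-1}(N)$. By Lemma \ref{lem:general}, the general $E_u$ lies in $p_D^{-1}(N)$ and determines $u$ up to $\PGL(2)$. These bundles are dense in $\theta^{-1}(\Pi_N)$, which proves the first two assertions.

The condition $v_N\in V_E$ defines a subscheme of $U\times|2D|$. It is locally given by $g$ equations and its fibers $U_N$ have codimension $g$, so it is flat over $|2D|$. Its quotient by $\GG$ is flat with integral fibers $X_N$. This quotient is therefore integral of dimension $3g-3$, and it contains the graph of $p_D$.
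\end{proof}

\subsection{A simultaneous resolution}

\begin{proposition}\label{prop:resolution}
There are a smooth projective morphism $Y\to B$ and a morphism $Y\to\SU$ with the following properties. For every $b$, an open substack of $\HH_b$ containing all chains with $E$ stable is a $\mu_2$-gerbe over $Y_b$. The map $Y_b\to X_N$ is birational, and $K_{Y_b}\cong\L^{-2}$.
\end{proposition}

\begin{proof}
Choose a $\GG$-linearized line bundle $\mathcal{A}_0$ on $Z$ that is ample relative to $U$, and a point $p\in C$. Scalars act trivially on $\ell_1^2\otimes(\det E|_p)^{-1}$. So for $k\gg0$ the line bundle
\[
\mathcal{A}=\mathcal{A}_0^{2k}\otimes\ell_1^2\otimes(\det E|_p)^{-1}
\]
is $\GG$-linearized and relatively ample. Let $Y=Z^{ss}\git\GG$ be the GIT quotient for $\mathcal{A}$, taken relative to $\SU$. It is projective. The set $Z^{ss}$ contains all points with $E$ stable, since $U\to\SU$ is a principal bundle there.

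We claim that $\GG$ acts freely on $Z^{ss}$. Consider a point with closed orbit in $Z^{ss}$. Its stabilizer is reductive. It is also the group of units, modulo scalars, of the algebra of endomorphisms of $E$ preserving $F$ and the chain, so it is connected. If it is not trivial, this algebra contains an idempotent of rank 1, and we get a one-parameter subgroup $\operatorname{diag}(t,1)$ of the stabilizer. This subgroup acts with odd weight on the fiber of $\mathcal{A}$, which contradicts semistability. So closed orbits are free. They then have maximal dimension, so all orbits are closed.

By Luna's slice theorem, $Z^{ss}\to Y$ is a principal bundle. Hence $Y\to B$ is smooth. The other assertions follow from Proposition \ref{prop:normal} and \eqref{eq:canonical}.
\end{proof}

Since $X_N$ is normal, it follows that $K_{X_N}\cong\L^{-2}$ and that $Y_b\to X_N$ is a crepant resolution. Together with Corollary \ref{cor:fibers}, this proves Proposition \ref{prop:fibration}, except for the fact that $\theta(X_N)$ spans $\Pi_N$.

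\begin{corollary}\label{cor:bundle}
The spaces $H^0(X_N,\L)=H^0(Y_b,\L)$ are the fibers of a vector bundle of rank $2^{g-1}$ on $B$, namely the direct image of $\L$ from $Y$.
\end{corollary}

\begin{proof}
On $Y_b$ we have $\L\cong K_{Y_b}\otimes\L^3$, and $\L$ is nef and big. By the Kawamata--Viehweg theorem it has no higher cohomology. So the direct image is locally free and commutes with base change.

To find its rank, take $\pi_*N$ reduced; every component of $B$ contains such a point. By Lemma \ref{lem:general}, $H^0(Y_b,\L)=H^0(\HH_b,\L)$. Now $\HH_b$ is the stack of quasi-parabolic $\SL(2)$-bundles on $(\P^1,\pi_*N)$. By \cite{Pa} and \cite[(1.2)]{LS}, the sections of $\DD^2\otimes\bigotimes\ell_j^{-1}$ on this stack are the conformal blocks of level 2 with the standard representation $[1]$ at each of the $2g$ points. Their dimension is the coefficient of $[0]$ in $[1]^{2g}$ in the fusion ring of level 2. There $[1]^2=[0]+[2]$ and $[1][2]=[1]$, so $[1]^{2g}=2^{g-1}([0]+[2])$.
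\end{proof}

\section{The restriction of the theta map to the fibers}\label{sec:restriction}

\subsection{The restricted linear system is complete}

\begin{proposition}\label{prop:complete}
For every $D$ and $N$, the restriction map $H^0(\Pi_N,\O(1))\to H^0(X_N,\L)$ is an isomorphism.
\end{proposition}

\begin{proof}
The line $\CC v_N$ depends algebraically on $b$. So the spaces $H^0(\Pi_N,\O(1))=(S_v^+)^*$ form a vector bundle of rank $2^{g-1}$ on $B$. By Corollary \ref{cor:bundle}, restriction is a morphism between vector bundles of the same rank. It is an isomorphism at $b$ if and only if $\theta(X_N)$ spans a space of dimension $2^{g-1}-1$.

This condition depends only on $N$. Indeed, another choice of $D$ tensors $X_N$ by a point of order 2, and such points act linearly on $|2\Theta|$. Let $\Sigma\subset C^{(2g)}$ be the set of divisors for which the condition fails. It is the image of the zero set of a determinant under the finite map $B\to C^{(2g)}$, so each of its components has codimension at most 1. By Lemma \ref{lem:span}(1), each component must be one of the irreducible divisors
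\[
\{N\geq2p\text{ for some }p\},\qquad\{N\geq p+i(p)\text{ for some }p\},\qquad\{N\geq w_j\}.
\]
Each of these contains twice a sum of $g$ distinct Weierstrass points. Such a point is not in $\Sigma$, by Lemma \ref{lem:span}(2). Hence $\Sigma$ is empty.
\end{proof}

This completes the proof of Proposition \ref{prop:fibration}.

\subsection{The osculating projection}
Let us first check that $P_N$ is a smooth point of $\M_N$. For $u=\pi|_N$ and a line $\ell\subset\CC^2$, the intersection of $T_u$ with $\ell\otimes\O_N(N)$ has the length of $N\cap\pi^{-1}(\ell)$, which is at most $2<g$. So $u$ is stable, by the Hilbert--Mumford criterion. The scheme-theoretic image of $N$ in $\P^1$ has length at least $g\geq3$, so the stabilizer of $u$ in $\PGL(2)$ is trivial. Thus $Q_N\to\M_N$ is a principal bundle near the smooth point $\pi|_N$, and multiplicities at $P_N$ can be computed on $Q_N$.

The chains with $F=\O^{\oplus2}$ form a projective variety $H_b$. Sending a chain to $H^0(T)$ gives a birational morphism $H_b\to Q_N$, under which $\O(1)$ pulls back to $\bigotimes\ell_j^{-1}$. The canonical section $\tau$ of $\DD$ is invertible exactly on the open substack $[H_b/\SL(2)]\subset\HH_b$. By \eqref{eq:canonical}, an invariant section $\phi$ of $\O(1)$ on $Q_N$ therefore gives a rational section $\tau^2\phi$ of $\L$ on $\HH_b$.

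When $\pi_*N$ is reduced, the next Lemma is a known description of conformal blocks in genus 0; see \cite{GK}.

\begin{lemma}\label{lem:extension}
The section $\tau^2\phi$ is regular on $\HH_b$ if and only if $\phi\in\Lambda_N$.
\end{lemma}

\begin{proof}
The only possible pole is the irreducible divisor where $F\cong\O(1)\oplus\O(-1)$. Choose the coordinate $x$ so that it is finite on $N$, and let $A=H^0(\O_N)$. For $u\in A$, the generator $(u,1)$ of $u^*\O(-1)$ trivializes $\det H^0(T_u)$. In this trivialization $\phi$ is a polynomial on $A$, and $\pi|_N$ is the point $x\in A$.

The Euler sequence $0\to\O(-1)\to\O^{\oplus2}\to\O(1)\to0$ is split over the affine line by the basis $(1,0),(x,1)$. Let $F_t$ be the extension obtained by multiplying its cocycle by $t$, with the corresponding basis $\ee_1,\ee_2$ over the affine line. This family is a versal deformation of $F_0=\O(1)\oplus\O(-1)$, and on it $\tau=t$. Give $F_t$ the chain defined by the section $z\ee_1+\ee_2$ over $N$, for $z\in A$. Then $(t,z)\in\CC\times A$ is a smooth chart of $\HH_b$, in which the divisor is $t=0$.

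For $t\neq0$, an isomorphism of $\SL(2)$-bundles $F_t\cong\O^{\oplus2}$ is given by $\ee_1\mapsto t^{1/2}(1,0)$ and $\ee_2\mapsto t^{-1/2}(x,1)$. It sends $z\ee_1+\ee_2$ to $t^{-1/2}(x+tz,1)$. Since $T$ has length $2g$, the section $\tau^2\phi$ reads in this chart
\[
t^{2-g}\,\phi(x+tz).
\]
It is regular exactly when $\phi$ has multiplicity at least $g-2$ at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Lemma \ref{lem:extension} and Proposition \ref{prop:resolution} give injections
\[
\Lambda_N\hookrightarrow H^0(\HH_b,\L)\hookrightarrow H^0(Y_b,\L)=H^0(X_N,\L).
\]
The points of $Q_N$ are submodules of $\O_N(N)^{\oplus2}$. So the bundles $E_u$ extend to an equivariant family on $Q_N$, for which $\L=\O(1)$. Each $\vartheta_L$ is thus an invariant section of $\O(1)$. It is also defined on all of $\HH_b$, so it lies in $\Lambda_N$ by Lemma \ref{lem:extension}. By Proposition \ref{prop:complete}, the $\vartheta_L$ span $H^0(X_N,\L)$. Hence both injections are isomorphisms, and $\Lambda_N$ is the span of the $\vartheta_L$. This says that $\theta\circ e_N=\kappa_N$, with $|\Lambda_N|^*=\Pi_N$.

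The variety $X_N=\theta^{-1}(\Pi_N)$ is stable under $i^*$, so the degree is 2 unless $X_N\subset R$. Suppose that this happens, and let $E\in X_N$ be stable. Then $i^*$ acts trivially on $T_EX_N$. The $(-1)$-eigenspace of $i^*$ on $T_E\SU$ is killed by $d\theta$, so it lies in $T_E\,\theta^{-1}(\Pi_N)=T_EX_N$. It must then be zero, and $i^*$ is the identity. This is false for $g\geq3$.
\end{proof}

\section{The ramification locus}

\subsection{Parabolic bundles and invariant bundles}
Let $\Delta$ be a reduced divisor of degree $2n\geq6$ on $\P^1$. A parabolic bundle is an $\SL(2)$-bundle $F$ with a line $\ell_j$ in its fiber at each point of $\Delta$. It is semistable for the weights $\frac12$ if every line subbundle $F_1$ satisfies
\[
2\deg F_1+\#\{j\mid\ell_j\subset F_1\}\le n .
\]
The moduli space $\PP_\Delta$ is an irreducible projective variety of dimension $2n-3$, and $\DD^2\otimes\bigotimes\ell_j^{-1}$ descends to an ample line bundle on it \cite{MS,Pa}.

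Let $C'$ be the double cover branched along $\Delta$, and let $w'$ be one of its Weierstrass points. Pull $F$ back to $C'$, modify it as above along the $\ell_j$ at the ramification points, and twist by $\O(-nw')$. We obtain a bundle $\rho(F,\ell)$ with trivial determinant. The following is known (compare \cite{Ku,AG,BHK}); we give the proof to have the exact statement at hand.

\begin{lemma}\label{lem:rho}
The bundle $\rho(F,\ell)$ is semistable if and only if $(F,\ell)$ is. The morphism $\rho:\PP_\Delta\to\mathcal{SU}_{C'}(2)$ is finite, it pulls the determinant bundle back to $\DD^2\otimes\bigotimes\ell_j^{-1}$, and its image is the fixed locus of the hyperelliptic involution.
\end{lemma}

\begin{proof}
The bundle $\rho(F,\ell)$ is equivariant. A maximal destabilizing subbundle is invariant, so it comes from some $F_1\subset F$, and its degree is $2\deg F_1+\#\{j\mid\ell_j\subset F_1\}-n$. This gives the first claim. The pull-back is computed as in \eqref{eq:canonical}, and its ampleness gives finiteness.

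Let $E$ be a polystable fixed point. We claim that the involution lifts to $E$ with eigenvalues $1$ and $-1$ at every Weierstrass point. For $E=L\oplus L^{-1}=L\oplus i^*L$, exchange the summands. If $E$ is stable, it has a lift of order 2, whose determinant is a constant sign. If the sign were $+1$, the lift would be scalar at all Weierstrass points. Then $\P(E)$ would descend to $\P^1$ and $E$ would split. This proves the claim. The invariant part $F$ of the direct image of $E(nw')$ then has degree 0, and $E=\rho(F,\ell)$ for suitable lines $\ell_j$.
\end{proof}

Taking $C'=C$, we see that $R$ is irreducible of dimension $2g-1$.

\begin{remark}
A comment at the end of \cite[Section 5]{BF} states that the ramification locus is reducible. By Lemma \ref{lem:rho} this is not so for the fixed locus in $\SU$: the other types of linearization carry no stable bundles.
\end{remark}

\subsection{Invariant bundles in a fiber}
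We return to an arbitrary $N\in|2D|$. Let $E\in R\cap X_N$ be stable, and choose $F\subset G$ as in Proposition \ref{prop:normal}. Let $\iota:i^*E\to E$ be a lift of order 2. We have just seen that $\det\iota=-1$. Hence $(a,a')\mapsto a\wedge\iota(\bar a')$ is a perfect Hermitian form on $E(D)$ with values in $h^g$.

On $F$ this form takes values in $\pi_*h^g=\O(g)\oplus\O(-1)$. Its second component is alternating, so it vanishes because $\deg F=0$. We are left with a symmetric form $\beta$ on $F$ with values in $\O(g)$, whose discriminant is proportional to $\Nm(s)$. Write $\beta(a,a')=a\wedge\Phi a'$. After scaling,
\begin{equation}\label{eq:higgs}
\Phi:F\to F(g),\qquad \operatorname{tr}\Phi=0,\qquad\Phi^2=\Nm(s).
\end{equation}
The bundle $E(D)$ lies between $\pi^*F$ and its dual, and it is self-dual for the Hermitian extension of $\beta$.

\begin{proposition}\label{prop:dimension}
For every $N$, the set $R\cap X_N$ is nonempty and has pure dimension $g-1$. Only finitely many of its points are not stable.
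\end{proposition}

\begin{proof}
The set contains $\O(M-D)\oplus\O(N-M-D)$ for every $M\le N$ of degree $g$. It is locally defined by $g$ equations in $R$, so its components have dimension at least $g-1$. By Lemma \ref{lem:degree}, a strictly semistable point of $X_N$ has a factor $h^d(M-D)$ of degree 0 with $M\le N$. There are finitely many of these. It remains to show that the stable points depend on at most $g-1$ parameters.

Write $\Phi=c\,\Phi'$, where $c$ is a binary form of degree $k$ and $\Phi'$ vanishes nowhere. Since $c^2$ divides $\Nm(s)$, there are finitely many choices of $c$ up to scalar, and we fix one. As $\Phi'$ is nowhere scalar, $(F,\Phi')$ is the direct image of a line bundle on the reduced curve $z^2=\Nm(s)/c^2$. The stack of line bundles on this curve has dimension $-\chi(\O)=g-k-2$. We claim that for fixed $(F,\Phi)$ the self-dual lattices $E(D)$ depend on at most $k$ parameters. The stack of all these data then has dimension at most $g-2$. For $E$ stable their automorphisms are the scalars, which gives the bound $g-1$.

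The claim is local. Suppose that $c$ vanishes to order $a\geq0$ at $x=0$. We must show that this point contributes at most $a$ parameters. Over $\CC[[x]]$ we have $\beta=\operatorname{diag}(x^a,x^{a'})$ with $a\le a'$. In the dual basis, the completions of $E(D)$ lie between $x^a\O\oplus x^{a'}\O$ and $\O^{\oplus2}$.

Suppose that $\pi$ is unramified over this point. The lattice at one preimage determines the lattice at the other, by self-duality. It has a basis $(x^r,0),(\mu,x^{r'})$ with $r\le a$ and $\mu$ defined modulo $x^r$. This gives at most $a$ parameters.

Suppose now that $\pi$ is ramified, with local coordinate $t$ such that $t^2=x$. The Hermitian form is $x^{-a}z_1\bar z_1+x^{-a'}z_2\bar z_2$. The lattice has a basis $(t^r,0),(\mu,t^{r'})$ with $r\le2a$, $r+r'=a+a'$, and $\mu$ defined modulo $t^r$. If $r\le a$ we are done. If $r>a$, integrality of the form on the second vector gives $\mu\bar\mu\equiv\pm x^{2a-r}$ modulo $x^a$. Thus $\mu=t^{2a-r}(\nu_0+t\nu_1)$, where $\nu_0,\nu_1\in\CC[x]/(x^{r-a})$ satisfy $\nu_0^2-x\nu_1^2=\pm1$. Since $\nu_1$ leaves finitely many choices for $\nu_0$, we get $r-a\le a$ parameters.
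\end{proof}

\subsection{The fibration in Kummer varieties}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Assume first that $\Delta=\pi_*N$ is reduced. Then $\HH_b$ is the stack of parabolic bundles on $(\P^1,\Delta)$. By Lemma \ref{lem:degree}(2), the bundle $E$ is semistable if and only if $(F,\ell)$ is. So $\PP_\Delta=Z_b\git\GG$, and Proposition \ref{prop:normal} gives $\PP_\Delta\cong U_N\git\GG=X_N$. This proves (1).

By \eqref{eq:canonical} and Lemma \ref{lem:rho}, the map $\theta_{C_N}\circ\rho$ is given by sections of $\L|_{X_N}$. Its image contains $\Kum(C_N)$, which spans $|2\Theta_{C_N}|\cong\P^{2^{g-1}-1}$. So it is given by the complete linear system, as is $\theta|_{X_N}$. We obtain a linear isomorphism $\Pi_N\cong|2\Theta_{C_N}|$ under which
\[
\theta|_{X_N}=\theta_{C_N}\circ\rho .
\]
Lemma \ref{lem:rho} now describes $\theta(X_N)$.

Write $C_N$ as $z^2=\Nm(s)$. The pairs $(F,\Phi)$ as in \eqref{eq:higgs} are the direct images of the line bundles $\xi\in\Pic^g(C_N)$ \cite{BNR}. Give $F$ the parabolic lines $\ker\Phi$ at the points of $\Delta$. The pull-back of $F$ to $C_N$ embeds in $\xi\oplus i^*\xi$, and this inclusion is the modification along these lines. So $\rho(F,\ker\Phi)=(\xi\oplus i^*\xi)(-gw')$, which is semistable. The parabolic bundle does not change when $\xi$ is replaced by $i^*\xi$. We get a morphism $\Kum(C_N)\to X_N$ whose composition with $\theta$ is the usual embedding of the Kummer variety in $|2\Theta_{C_N}|$. It is therefore a closed embedding.

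Let $E\in R\cap X_N$ be stable. The line $\ell_j$ is the kernel of $F|_{\pi(p_j)}\to E(D)|_{p_j}$, so it lies in the radical of $\beta$. This radical is the line $\ker\Phi$, since $\Nm(s)$ has simple zeros. Thus $E$ lies on the embedded $\Kum(C_N)$, which is irreducible of dimension $g-1$. By Proposition \ref{prop:dimension}, $R\cap X_N=\Kum(C_N)$. This proves (2).

All the fibers of $\widetilde R\to|2D|$ have pure dimension $g-1$, by Proposition \ref{prop:dimension}. Moreover $\widetilde R$ is locally defined by $g$ equations in $R\times|2D|$. So each of its components has dimension at least $2g-1$, and must dominate $|2D|$. The general fiber is irreducible, hence $\widetilde R$ is irreducible of dimension $2g-1$. The map $\widetilde R\to R$ is surjective by Corollary \ref{cor:fibers}, and its fibers are the linear spaces $\{N\mid v_N\in V_E\}$. Since $\dim R=2g-1$, it is birational.
\end{proof}

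\section{Explicit description in every genus}

We end by translating Theorem \ref{thm:A} into the language of extensions. Let $N=p_1+\dots+p_{2g}$ be reduced, and choose the coordinate so that the values $x_j=x(p_j)$ are finite. The coboundary map $\partial:H^0(\O_N)\to H^1(\O(-N))$ identifies
\[
\PN=\P\bigl(\CC^{2g}/\CC(1,\dots,1)\bigr),
\]
and the points $p_j$ are the classes of the coordinate vectors. For general $c$, the class $\partial\bigl((x-c)^{-1}|_N\bigr)$ vanishes in $H^1(\O(-N+\pi^*c))$. So it lies on the secant line spanned by $\pi^*c$, and $\Gamma$ is parametrized by
\begin{equation}\label{eq:gamma}
c\longmapsto\Bigl[\frac1{x_1-c},\dots,\frac1{x_{2g}-c}\Bigr].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For $u\in\CC^{2g}$, the bundle $E_u(D)$ consists of the pairs $(a,a')$ of sections of $\O(N)$ such that $a-u_ja'$ is regular at $p_j$ for all $j$. The second projection gives an extension
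\[
0\to\O\to E_u(D)\to\O(N)\to0
\]
with class $\pm\partial u$. Hence $\varphi_D[u]=\theta(E_u)$, and the restricted linear system is spanned by the polynomials $\vartheta_L(u)$. By Theorem \ref{thm:A} and its proof, their span is $\Lambda_N$.

The invariant sections of $\O(1)$ on $(\P^1)^{2g}$ are the polynomials in $u$ that have degree at most 1 in each variable, are homogeneous of degree $g$, and are invariant under translation by $(1,\dots,1)$. These are the forms of degree $g$ on $\PN$ with multiplicity $g-1$ at the $p_j$. So $h_N[u]$ is the configuration $(u_1,\dots,u_{2g})$, and $\varphi_D|_{\PN}=\kappa_N\circ h_N$. The configurations \eqref{eq:gamma} lie in the orbit of $\pi|_N$. Therefore multiplicity $g-2$ at $P_N$ is the same as multiplicity $g-2$ along $\Gamma$.

The base points are the $[u]$ for which $E_u$ is not semistable. By Lemma \ref{lem:degree}(2), this means that for some $d\geq 0$ there are a rational function $r$ of degree $d$ and a set $I$ of $g-1-2d$ indices such that $u_j=r(x_j)$ for all $j\notin I$. A general function of degree $d$ is a combination of $1$ and $d$ functions $(x-c)^{-1}$. So for fixed $d$ and $I$, the closure of the set of these points is the join of $d$ copies of $\Gamma$ with the points $p_j$, $j\in I$.
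\end{proof}

\begin{remark}
Take $\pi_*N$ reduced. For $g=3$, the variety $X_N$ is a double cover of $\Pi_N=\P^3$ branched along a Kummer quartic, and the base locus consists of $\Gamma$ and 15 lines, as in \cite[Section 6]{BF}. For $g=4$, the map $\kappa_N$ projects $\M_{0,8}^{\operatorname{GIT}}\subset\P^{13}$ from a tangent space to $\Pi_N=\P^7\subset\P^{15}$. The base locus consists of 56 planes and of the eight cones over $\Gamma$ with vertices $p_j$. These cones come from the divisors $p+i(p)+p_j$, and should be added to the list in \cite[Section 7]{BF}.
\end{remark}

\end{document}
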